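# Optimal higher-order Cheeger inequalities with a spectral gap, for signed and unsigned graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\lambda_k$ be the $k$-th eigenvalue of the normalized Laplacian of a signed graph, and let $h_k$ be the $k$-way signed Cheeger constant of Atay and Liu. We prove
$$h_k\le C\Big(l-k+\sqrt{\log(k+1)}\Big)\frac{\lambda_k}{\sqrt{\lambda_l}}\qquad(k\le l),$$
and show that the factor in parentheses is optimal up to a constant for every pair $(k,l)$. When $\lambda_l/\lambda_k$ exceeds an absolute constant, the logarithmic term can be dropped. In particular, a constant ratio $\lambda_{k+1}/\lambda_k$ gives $h_k\le C\lambda_k/\sqrt{\lambda_{k+1}}$, with no dependence on $k$. For $l>k$ these results are new for unsigned graphs too.

## 1. Introduction

Consider a graph on a set $V$ of $n$ vertices, with edge weights $w_{uv}>0$, signs $\sigma_{uv}=\pm1$ and weighted degrees $\mu_v>0$. Let $0\le\lambda_1\le\dots\le\lambda_n\le2$ be the eigenvalues of
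$$Lf(u)=\frac1{\mu_u}\sum_v w_{uv}\big(f(u)-\sigma_{uv}f(v)\big).$$
A *signed set* is a function $x:V\to\{0,\pm1\}$. Signed sets are *disjoint* if their supports are. Write $\mu(x)=\mu(\operatorname{supp}x)$ and, summing over unordered edges,
$$\mathcal B(x)=\sum_{uv}w_{uv}|x(u)-\sigma_{uv}x(v)|,\qquad \beta(x)=\frac{\mathcal B(x)}{\mu(x)}\quad(x\neq0).$$
Then $\beta(x)$ is the signed bipartiteness ratio of $(\{x=1\},\{x=-1\})$ from [AL]. The $k$-way signed Cheeger constant is
$$h_k=\min\Big\{\max_i\beta(x_i):\ x_1,\dots,x_k\text{ disjoint and nonzero}\Big\},\qquad h_0=0 .$$
For an unsigned graph ($\sigma\equiv1$) it is the usual $k$-way conductance. Throughout, $C$ and $c$ denote positive absolute constants that may change from line to line.

### Previous results

Atay and Liu [AL] proved
$$\frac{\lambda_k}2\le h_k\le Ck^3\sqrt{\lambda_k},\qquad h_k\le C\,l\,k^6\frac{\lambda_k}{\sqrt{\lambda_l}}\quad(k\le l).\tag{1.1}$$
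For $\sigma\equiv-1$, the first bound is Liu's higher-order dual Cheeger inequality [Liu]. I know of no better published bounds for general signed graphs.

More is known for unsigned graphs.

- Lee, Oveis Gharan and Trevisan [LOT] proved $h_k\le Ck^2\sqrt{\lambda_k}$. They, and Louis, Raghavendra, Tetali and Vempala [LRTV], obtained $ck$ sets of conductance $O(\sqrt{\lambda_k\log k})$.
- Li [Li] recently proved the sharp bound $h_k\le C\sqrt{\lambda_k\log(k+1)}$. This improved a bound with the factor $(\log k)^{3/2}$ in a book manuscript of Lau, as reported in [Li].
- Kwok, Lau, Lee, Oveis Gharan and Trevisan [KLLOT] proved $h_2\le Cl\lambda_2/\sqrt{\lambda_l}$ and the unsigned case of the second bound in (1.1). Their $k^6$ comes from localizing eigenfunctions. Even a lossless localization would leave the factor $l$ in their argument.

### New results

**Theorem 1.** *For every signed graph and all $1\le k\le l\le n$ with $\lambda_l>0$,*
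$$h_k\le C\Big(l-k+\sqrt{\log(k+1)}\Big)\frac{\lambda_k}{\sqrt{\lambda_l}}.$$
*Conversely, for all $1\le k\le l$ there is a signed graph with $\lambda_k>0$ satisfying the reverse inequality with $c$ in place of $C$. For $k\ge2$ this graph can be taken unsigned.*

For example, at $l=k+1$ the previous factor $k^7$ becomes $\sqrt{\log(k+1)}$. The upper bound follows from two more precise statements.

**Theorem 2.** *For every signed graph and $1\le r\le k\le n$,*
$$h_k\le h_{k-r}+C\sqrt{\lambda_k\log(r+1)}.$$

The case $r=k$ replaces $k^3$ in (1.1), and in the dual inequality of [Liu], by $\sqrt{\log(k+1)}$. For $r=k$ and $\sigma\equiv1$ it is Li's theorem, which our proof does not use.

**Theorem 3.** *There is an absolute constant $C_0$ with the following property. If $k<l$, $\lambda_l>0$ and $\lambda_l\ge C_0\lambda_k$, then*
$$h_k\le C\min\Big\{(l-k)\frac{\lambda_k}{\sqrt{\lambda_l}},\ \sqrt{\lambda_k\log(l-k+1)}\Big\}.$$

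The proof also gives a form of the eigengap heuristic that is independent of $k$.

**Corollary 4.** *Suppose $\lambda_{k+1}>0$ and $\lambda_{k+1}\ge C_0\lambda_k$. Then there are disjoint nonzero signed sets $y_1,\dots,y_k$ with*
$$\max_i\beta(y_i)\le C\frac{\lambda_k}{\sqrt{\lambda_{k+1}}},\qquad \|P-Q\|_{\rm op}\le C\sqrt{\frac{\lambda_k}{\lambda_{k+1}}}.$$
*Here $P$ and $Q$ are the orthogonal projections in $\ell^2(\mu)$ onto the span of the first $k$ eigenfunctions and the span of the $y_i$.*

The structure theorems of [PSZ, MS] assume instead that $\lambda_{k+1}/h_k$ is large. That is a stronger hypothesis, since $h_k\ge\lambda_k/2$. Our results are existence statements, and we make no claim about running time.

### Method and credit

An uncrossing lemma (§2) shows that approximately disjoint sets suffice. With one random partition, it gives Theorem 2 (§3). For Theorem 3, a resolvent reduces the problem to the case $\lambda_l=1/2$ (§6). In that case we find all but $O(l-k)$ of the required sets and delete them (§5). What remains has $O(l-k)$ small eigenvalues, and such graphs are handled in §4.

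Several ingredients adapt known ideas.

- The uncrossing lemma combines isolating cuts [DJPSY] with cut improvement [AnL].
- Cores, and counting a piece once or twice according to whether it splits, appear in [Li], which attributes cores to Lau's manuscript. See also [OT].
- The random partition is Gaussian threshold rounding, as in [CMM, LRTV].
- Lemma 4.1 is a local version of the band decomposition of [KLLOT].
- Improving a set by smoothing and rounding again is in the spirit of Kun [Kun]. Alternating error reduction with extension is in the spirit of Kitaev [Kit].

## 2. Tools

### 2.1 Networks

We need a class of graphs closed under deleting vertices and taking resolvents. A *network* consists of a finite set $V$, masses $\mu_v>0$, an extra vertex $o\notin V$, and weighted signed edges on $V\cup\{o\}$, without loops. The total weight of the edges at each $v\in V$ must be at most $\mu_v$. All functions vanish at $o$.

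Define $L,\lambda_k,\mathcal B,\beta,h_k$ as above, and apply the formula for $\mathcal B$ to all real functions. We prove all upper bounds for networks. Taking $\mu$ constant and equal to the maximum degree therefore also covers the non-normalized Laplacian of [AL].

Norms and inner products of functions are taken with respect to $\mu$, and $\|\cdot\|$ is the $\ell^2$ norm. Put
$$\mathcal E(f)=\langle f,Lf\rangle=\sum_{uv}w_{uv}|f(u)-\sigma_{uv}f(v)|^2 .$$
Let $E_k$ be the span of the first $k$ members of a fixed orthonormal eigenbasis.

For $R\subseteq V$, *the network on $R$* is obtained by redirecting to $o$ every edge that leaves $R$. For functions supported in $R$, this changes neither $\mathcal E$ nor $\mathcal B$.

For a function $f$, a signed set $x$, and disjointly supported functions $f_i$, an edge-by-edge check gives
$$\mathcal E(f)\le2\|f\|^2,\quad \mathcal B(f)\le\|f\|_1,\quad \mathcal B(x)\le\mathcal E(x)\le2\mathcal B(x),\quad \mathcal E\Big(\sum_i f_i\Big)\le2\sum_i\mathcal E(f_i).\tag{2.1}$$
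In particular, $\lambda_k/4\le h_k\le1$.

Let $[f]_t=\operatorname{sgn}(f)1_{\{|f|>t\}}$. The map $a\mapsto[a]_t$ is odd and nondecreasing, so
$$\int_0^\infty\mathcal B([f]_t)\,dt=\mathcal B(f),\qquad\int_0^\infty|[f]_t|\,dt=|f|.\tag{2.2}$$
Let $D_v$ be the total weight of the edges $uv$ at $v$ with $f(u)\ne\sigma_{uv}f(v)$. The inequality $\big|a|a|-b|b|\big|\le|a-b|(|a|+|b|)$ and Cauchy–Schwarz give
$$\mathcal B(f|f|)\le\Big(2\mathcal E(f)\sum_vD_vf(v)^2\Big)^{1/2}\le\sqrt{2\mathcal E(f)}\,\|f\|.\tag{2.3}$$

Let $N(H)$ be the largest number of disjoint nonzero signed sets with $\beta<H$. Thus $N(H)\ge k$ if and only if $h_k<H$.

### 2.2 Uncrossing

If $x,y$ are signed sets and $D=\operatorname{supp}x\cap\operatorname{supp}y$, then
$$\mathcal B(x1_{D^c})+\mathcal B(y1_{D^c})\le\mathcal B(x)+\mathcal B(y).\tag{2.4}$$
Only edges with exactly one end in $D$ need checking. At the other end, one of $x,y$ vanishes. Such an edge therefore contributes at most its weight on the left, and at least its weight on the right.

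**Lemma 2.1.** *Let $x_1,\dots,x_m$ be disjoint signed sets and let $H>0$. There are disjoint signed sets $y_1,\dots,y_m$ such that $y_i$ minimizes $J_i(y)=\mathcal B(y)+H\|y-x_i\|_1$ over all signed sets.*

*Proof.* Choose minimizers $y_i$ with inclusion-minimal supports. Fix $i\ne j$ and let $D=\operatorname{supp}y_i\cap\operatorname{supp}y_j$. At each $v\in D$, one of $x_i,x_j$ vanishes, so
$$|y_i(v)-x_i(v)|+|y_j(v)-x_j(v)|\ge1\ge|x_i(v)|+|x_j(v)|.$$
With (2.4), this gives $J_i(y_i1_{D^c})+J_j(y_j1_{D^c})\le J_i(y_i)+J_j(y_j)$. Hence $y_i1_{D^c}$ is also a minimizer, and $D=\emptyset$. ∎

Call a signed set $x$ an *$H$-seed* if some signed set $y$ satisfies
$$\mathcal B(y)<H\big(\mu(x)-\|y-x\|_1\big).$$
Any such $y$ is nonzero and has $\beta(y)<H$. An $H$-seed is also an $H'$-seed for $H'\ge H$, and every $x$ with $\beta(x)<H$ is an $H$-seed. Lemma 2.1 gives:
$$\text{if there are $m$ disjoint $H$-seeds, then } N(H)\ge m.\tag{2.5}$$

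**Lemma 2.2.** *Let $K\subseteq V$ and $H,\lambda>0$.*

*(a) If $\mathcal B(\Phi)<H(\|\Phi1_K\|_1-\|\Phi1_{K^c}\|_1)$, then $\operatorname{sgn}(\Phi)1_K$ is an $H$-seed.*

*(b) If $\|f\|=1$, $\mathcal E(f)\le\lambda$ and $\|f1_K\|^2\ge3/5$, then some $8\sqrt\lambda$-seed is supported in $K$.*

*Proof.* For (a), take $x=\operatorname{sgn}(\Phi)1_K$ and $y=[\Phi]_t$. Then $\mu(x)-\|y-x\|_1=\mu(y1_K)-\mu(y1_{K^c})$. Integrating by (2.2) shows that some $t$ works. For (b), apply (a) to $f|f|$, using (2.3) and $5\sqrt2<8$. ∎

### 2.3 Cores and expanders

Let $x\neq0$ be a signed set with support $S$. An edge $uv$ inside $S$ is *satisfied* if $x(u)=\sigma_{uv}x(v)$. The *inner network* of $x$ consists of $S$, the masses $\mu|_S$, and the satisfied edges, all given sign $+1$. Its quantities carry a subscript $x$. Thus $\mathcal E_x(xf)$ is the contribution of the satisfied edges to $\mathcal E(f)$.

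For $S=D\sqcup D'$, let $w_x(D,D')$ be the weight of the satisfied edges between $D$ and $D'$. Then
$$\mathcal B(x1_D)+\mathcal B(x1_{D'})=\mathcal B(x)+2w_x(D,D').\tag{2.6}$$

Call $x$ a *core* if $\beta(x1_D)\ge\beta(x)$ for all nonempty $D\subseteq S$. For a core, (2.6) gives
$$\mathcal B(x1_D)\le\beta(x)\mu(D)+2w_x(D,S\setminus D).\tag{2.7}$$

Call $x$ a *$\phi$-expander* if $w_x(D,D')\ge\phi\min\{\mu(D),\mu(D')\}$ whenever $S=D\sqcup D'$. In that case, applying (2.2) to positive and negative parts gives
$$\phi\|\Phi\|_1\le\mathcal B_x(\Phi)\quad\text{whenever $0$ is a $\mu$-median of }\Phi:S\to\mathbb R.\tag{2.8}$$

**Lemma 2.3.** *Let $H,\phi>0$.*

*(a) There are integers $m,s\ge0$ with $m+s=N(H)$ and $m+2s\le N(H+2\phi)$, and there are $m$ disjoint $\phi$-expanders with $\beta<H$.*

*(b) Let $x_1,\dots,x_m$ be disjoint $\phi$-expanders. Let $U$ be the union of their supports and $Q$ the orthogonal projection onto their span. Then every $f$ satisfies*
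$$\|f1_U-Qf\|^2\le2\phi^{-2}\mathcal E(f).$$

*Proof.* (a) Take $N(H)$ disjoint signed sets with $\beta<H$. Replace each by a nonzero restriction of least $\beta$, which is a core. Suppose $m$ of these are $\phi$-expanders and $s$ are not. By (2.7), each of the latter splits into two nonzero signed sets with $\beta<H+2\phi$.

(b) Let $x=x_i$. On $\operatorname{supp}x$, let $g$ be $xf$ minus a median of $xf$. By (2.8) and (2.3), $\phi\|g\|^2\le\sqrt{2\mathcal E_x(g)}\,\|g\|$. Hence $\|g\|^2\le2\phi^{-2}\mathcal E_x(xf)$. Subtracting the mean instead of a median does not increase the norm. Now sum over $i$. ∎

### 2.4 Embeddings

Let $W$ be a space of functions, of dimension $d\geq1$, on which $\mathcal E(f)\le\lambda\|f\|^2$. Its *embedding* is a map $F:V\to\mathbb R^d$ whose coordinates form an orthonormal basis of $W$. Put
$$\rho_v=|F(v)|,\qquad\nu_v=\mu_v\rho_v^2,\qquad\theta_v=F(v)/\rho_v,\qquad c_{uv}=\theta_u\cdot\theta_v .$$
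Vertices with $\rho_v=0$ are omitted wherever $\theta_v$ occurs. We have
$$\sum_v\nu_v\theta_v\theta_v^{\mathsf T}=I,\qquad\nu(V)=d,\qquad\mathcal E(F)\le\lambda d,\tag{2.9}$$
and, for $\sigma=\pm1$,
$$|F(u)-\sigma F(v)|^2=(\rho_u-\rho_v)^2+\rho_u\rho_v|\theta_u-\sigma\theta_v|^2.\tag{2.10}$$

## 3. Proof of Theorem 2

In this section $\eta=10^{-3}$.

**Lemma 3.1.** *Given finitely many unit vectors $\theta_v\in\mathbb R^d$, there are random signed sets $z_i$, whose supports partition the index set, such that for all $u,v$ and $\sigma=\pm1$:*

*(i) $\mathbb E\sum_i|z_i(u)-\sigma z_i(v)|\le C\sqrt{\log(d+1)}\,|\theta_u-\sigma\theta_v|$;*

*(ii) if $(\theta_u\cdot\theta_v)^2\le1-\eta$, then $u$ and $v$ lie in the same support with probability at most $\eta/d$.*

*Proof.* Regard the vectors as lying in $\mathbb R^{d+1}$. Let $\xi_1,\xi_2,\dots$ be independent standard Gaussian vectors, and let $\tau\ge1$. Say that $\xi$ *captures* $v$ if $|\xi\cdot\theta_v|>\tau$. This has probability at least $c\tau^{-1}e^{-\tau^2/2}$. Put $z_i(v)=\operatorname{sgn}(\xi_i\cdot\theta_v)$ if $\xi_i$ is the first vector to capture $v$, and $z_i(v)=0$ otherwise.

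Let $\xi^*$ be the first vector to capture $u$ or $v$. The probability that $\xi^*$ lies in a given set is at most $C\tau e^{\tau^2/2}$ times the Gaussian measure of that set.

The sum in (i) is at most 2, and it vanishes unless $[\xi^*\cdot\theta_u]_\tau\ne[\xi^*\cdot\sigma\theta_v]_\tau$. Let $\alpha\le\frac\pi2|\theta_u-\sigma\theta_v|$ be the angle between $\theta_u$ and $\sigma\theta_v$. Project a standard Gaussian onto a plane containing these two vectors. The two thresholds can differ only if the radius exceeds $\tau$, which has probability $e^{-\tau^2/2}$. For each radius, they differ on a set of directions of total angle at most $4\alpha$. So the expectation in (i) is at most $C\tau\alpha$.

In (ii), $\xi^*$ must capture both vertices, so $|\xi^*\cdot(\theta_u\pm\theta_v)|>2\tau$ for some choice of sign. Since $|\theta_u\pm\theta_v|^2\le4-\eta$, this set has Gaussian measure at most $4e^{-\tau^2/2-\eta\tau^2/8}$. The probability in (ii) is therefore at most $C\tau e^{-\eta\tau^2/8}$. Take $\tau$ to be a large constant multiple of $\sqrt{\log(d+1)}$. ∎

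*Proof of Theorem 2.* Fix $\lambda>\lambda_k$. It suffices to prove the bound with $\lambda$ in place of $\lambda_k$. Apply Lemma 2.3(a) with
$$H=h_{k-r}+8\sqrt\lambda,\qquad\phi=\sqrt{2\lambda/\eta}.$$
We obtain expanders $x_1,\dots,x_m$ and an integer $s$ with $m+s=N(H)\ge k-r$. If $m+2s\ge k$, then $h_k<H+2\phi$ and we are done. Otherwise $d=k-m$ satisfies $s<d/2$ and $d\le r+s$, so $1\le d<2r$.

Let $U,Q$ be as in Lemma 2.3(b). Let $F$ be the embedding of a $d$-dimensional subspace of $E_k\cap\ker Q$. Lemma 2.3(b) gives $\nu(U)\le\eta d$.

**Step 1: a partition.** Apply Lemma 3.1, and put $A_i=\operatorname{supp}z_i$ and $\Phi_i=\rho^2z_i$. For an edge $uv$ with $\rho_u\ge\rho_v$,
$$\sum_i|\Phi_i(u)-\sigma_{uv}\Phi_i(v)|\le\rho_u^2-\rho_v^2+\rho_v^2\sum_i|z_i(u)-\sigma_{uv}z_i(v)|.$$
By (2.10), the expectation of this is at most
$$C\sqrt{\log(d+1)}\,(\rho_u+\rho_v)\,|F(u)-\sigma_{uv}F(v)|.$$
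Cauchy–Schwarz and (2.9) then give $\mathbb E\sum_i\mathcal B(\Phi_i)\le Cd\sqrt{\lambda\log(d+1)}$. By Lemma 3.1(ii) and Markov's inequality, we can fix an outcome with
$$\sum_i\mathcal B(\Phi_i)\le\eta dH_1,\qquad\sum_i\ \sum_{u,v\in A_i:\ c_{uv}^2\le1-\eta}\nu_u\nu_v\le3\eta d,\tag{3.1}$$
where $H_1=C\sqrt{\lambda\log(d+1)}$.

**Step 2: the cells have mass below one on average.** Put
$$K_i=A_i\setminus U,\qquad\Sigma_i=\sum_{v\in K_i}\nu_v\theta_v\theta_v^{\mathsf T}\preceq I,\qquad Y=\sum_i\nu(K_i)^2.$$
Call $i$ *heavy* if $\|\Sigma_i\|_{\rm op}\ge3/5$. For heavy $i$, apply Lemma 2.2(b) to $f=e\cdot F$, where $e$ is a top unit eigenvector of $\Sigma_i$. This gives an $H$-seed supported in $K_i$. These seeds and $x_1,\dots,x_m$ are disjoint. By (2.5), at most $N(H)-m=s<d/2$ indices are heavy.

We have $\sum_{u,v\in K_i}\nu_u\nu_vc_{uv}^2=\operatorname{tr}\Sigma_i^2\le\|\Sigma_i\|_{\rm op}\,\nu(K_i)$. Using (3.1) and $t\le(1+t^2)/2$,
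$$(1-\eta)Y-3\eta d\le\sum_i\operatorname{tr}\Sigma_i^2\le\frac35d+\frac25\sum_{i\text{ heavy}}\nu(K_i)\le\frac7{10}d+\frac15Y.$$
Hence $Y\le0.9\,d$.

**Step 3: counting.** Call $i$ *good* if $\mathcal B(\Phi_i)<H_1\big(\nu(K_i)-\nu(A_i\cap U)\big)$. By Lemma 2.2(a), each good $K_i$ supports an $H_1$-seed. The sum of $\nu(K_i)$ over the other indices is at most $\nu(U)+\eta d\le2\eta d$. So $\sum_{i\text{ good}}\nu(K_i)\ge(1-3\eta)d$.

By Cauchy–Schwarz, the number of good indices is at least $(1-3\eta)^2d^2/Y\ge d$. Together with $x_1,\dots,x_m$, this gives $k$ disjoint $\max\{H,H_1\}$-seeds. Apply (2.5) and $d<2r$. ∎

## 4. Networks with few small eigenvalues

The next lemma provides a substitute for $f|f|$ whose variation is linear in $\mathcal E(f)$.

**Lemma 4.1.** *Let $\omega$ be a nonnegative measure on the vertices of a network. Suppose that $\beta(y)\ge1/64$ for every nonzero signed set $y$ with $\omega(\operatorname{supp}y)\le1/2$. Then for every $f$ there is a function $\Phi$ with*
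$$\operatorname{sgn}\Phi=\operatorname{sgn}f,\qquad f^2/16\le|\Phi|\le2f^2,\qquad\mathcal B(\Phi)\le C(1+\omega(V))\,\mathcal E(f).$$

*Proof.* If $\omega(\operatorname{supp}g)\le1/2$, then (2.2) gives $\|g\|^2/64\le\mathcal B(g|g|)$. By (2.3), it follows that $\|g\|^2\le C\mathcal E(g)$.

For a bounded open interval $I\subset(0,\infty)$, put $f_I=\int_I[f]_t\,dt$. On each edge, the differences $[f]_t(u)-\sigma_{uv}[f]_t(v)$ are all nonnegative or all nonpositive. Hence, for disjoint intervals,
$$\sum_I\mathcal E(f_I)\le\mathcal E(f).\tag{4.1}$$

Call $I$ *light* if $\omega(\{|f|\in I\})\le1/2$. Let $t$ be the midpoint of a light interval $I$, and put
$$g=\operatorname{sgn}(f_I)\min\{|f_I|,\ |I|-|f_I|\}.$$
This is an odd 1-Lipschitz function of $f_I$, and it is supported in $\{|f|\in I\}$. Thus $\|g\|^2\le C\mathcal E(g)\le C\mathcal E(f_I)$. Also $\big|f_I-|I|[f]_t\big|=|g|$. By (2.1),
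$$|I|^2\,\mathcal B([f]_t)\le\mathcal E(|I|[f]_t)\le2\mathcal E(f_I)+4\|g\|^2\le C\mathcal E(f_I).\tag{4.2}$$

For each $a\in\mathbb Z$, cut $(2^a,2^{a+1})$ at $\omega$-quantiles of $|f|$ into at most $q=1+2\omega(V)$ light open intervals. Their squared lengths sum to at least $4^a/q$. Let $t_a$ be the midpoint with the least value of $\mathcal B([f]_t)$. By (4.2) and (4.1),
$$\sum_a4^a\,\mathcal B([f]_{t_a})\le Cq\,\mathcal E(f).$$
Take $\Phi=\sum_a4^a[f]_{t_a}$. The pointwise bounds follow from $2^a<t_a<2^{a+1}$. ∎

**Proposition 4.2.** *If a network has fewer than $p$ eigenvalues below $1/4$, then $h_k\le Cp\lambda_k$ for every $k\le|V|$.*

*Proof.* Let $\psi_i$ be the orthonormal eigenfunctions with eigenvalues below $1/4$. Put $\omega(S)=\sum_i\|\psi_i1_S\|^2$, so that $\omega(V)<p$. If $y$ is a nonzero signed set with $\omega(\operatorname{supp}y)\le1/2$, then Cauchy–Schwarz gives $\sum_i\langle y,\psi_i\rangle^2\le\|y\|^2/2$. Hence $\mathcal E(y)\ge\|y\|^2/8$, and
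$$\beta(y)\ge1/16.\tag{4.3}$$

Fix $\lambda>\lambda_k$ and a large absolute constant $M$, and put $H=2Mp\lambda$. If $H>1/32$, then $h_k\le1\le32H$. So assume $H\le1/32$. We show that $h_k\le H$.

Call a nonzero signed set $x$ *admissible* if
$$\beta(x)\le M\lambda\big(2p-\omega(\operatorname{supp}x)\big).$$
Call it *minimal* if, in addition, no proper nonzero restriction of it is admissible. The threshold does not decrease under restriction, so minimal sets are cores.

Take a maximal disjoint family $x_1,\dots,x_m$ of minimal sets. Let $U$ be the union of their supports and $R=V\setminus U$. Suppose for a contradiction that $m<k$. Then some unit vector $g\in E_k$ is orthogonal to every $x_i$.

**The mass of $g$ on $U$.** Let $x=x_i$ have support $S$. For $S=D\sqcup D'$ with both parts nonempty, minimality and (2.6) give
$$2w_x(D,D')\ge M\lambda\big(\omega(D')\mu(D)+\omega(D)\mu(D')\big)\ge M\lambda\,\omega(S)\min\{\mu(D),\mu(D')\}.$$
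So $x$ is an $(M\lambda\,\omega(S)/2)$-expander.

Since $\beta(x)\le1/32$, (4.3) shows that $\omega(S)>1/2$. If $D\subseteq S$ and $\omega(D)\le1/2$, then (2.7) and (4.3) give $w_x(D,S\setminus D)\ge\mu(D)/64$. Thus Lemma 4.1 applies to the inner network of $x$ with the measure $\omega|_S$.

Apply it to $f=xg-b$, where $b$ is a median of $xg$ on $S$. The resulting $\Phi$ has median 0. Since $xg$ has mean zero on $S$, (2.8) gives
$$\|g1_S\|^2\le\|f\|^2\le16\|\Phi\|_1\le\frac{C(1+\omega(S))}{M\lambda\,\omega(S)}\,\mathcal E_x(xg)\le\frac C{M\lambda}\,\mathcal E_x(xg).$$
Summing over $i$ yields $\|g1_U\|^2\le C/M$.

**The mass of $g$ on $R$.** Let $x$ be a core with support $S$, let $y$ be any signed set, and let $D=S\cap\operatorname{supp}y$. By (2.4),
$$\mathcal B(y1_{S^c})\le\mathcal B(y)+\mathcal B(x)-\mathcal B(x1_{D^c})\le\mathcal B(y)+\beta(x)\mu(D).$$
Applying this successively with $x_1,\dots,x_m$ gives $\mathcal B(y1_R)\le\mathcal B(y)+H\mu(y1_U)$. By maximality, no admissible set is supported in $R$. Hence
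$$Mp\lambda\,\mu(y1_R)\le\mathcal B(y)+2Mp\lambda\,\mu(y1_U).$$

Now apply Lemma 4.1 to $g$ in the whole network, obtaining $\Phi$ with $\mathcal B(\Phi)\le Cp\lambda$. Integrating the last inequality over $y=[\Phi]_t$ gives
$$\tfrac1{16}\|g1_R\|^2\le C/M+4\|g1_U\|^2.$$
Altogether $1=\|g\|^2\le C/M$, which is false for large $M$. So $m\ge k$ and $h_k\le H$. Finally, let $\lambda\downarrow\lambda_k$. ∎

## 5. Networks with $\lambda_l\ge1/2$

**Proposition 5.1.** *There is an absolute constant $\varepsilon_0>0$ with the following property. Suppose a network has $\lambda_k\le\varepsilon$ and $\lambda_l\ge1/2$, where $0<\varepsilon\le\varepsilon_0$ and $j=l-k\ge1$. Then*

*(a) $N(8\sqrt\varepsilon)\ge k-80(j-1)$;*

*(b) $h_k\le Cj\varepsilon$.*

We first show that a gap forces a constant fraction of the sets to exist.

**Lemma 5.2.** *Suppose a network has $\lambda_d\le\lambda$, where $0<\lambda\le1/480$, and has at most $d+d/40$ eigenvalues below $1/4$. Then $N(8\sqrt\lambda)\ge d/8$.*

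*Proof.* Let $F$ be the embedding of $E_d$, and put $G(v)=\rho_v\theta_v^{\otimes3}$, with $G(v)=0$ if $\rho_v=0$. Then $\|G\|^2=d$. By (2.10) and the inequality $1-t^3\le3(1-t)$ on $[-1,1]$, we have $\mathcal E(G)\le3\mathcal E(F)\le3\lambda d$.

Expand $G$ in the eigenbasis. The eigenvalues that are at least $1/4$ contribute at most $12\lambda d\le d/40$ to $\|G\|^2$. Any single unit eigenfunction $\psi$ contributes at most 1. Indeed, writing superscripts for coordinates, Bessel's inequality gives
$$\Big|\sum_v\mu_v\psi(v)G(v)\Big|^2=\sum_{a,b}\sum_{e}\langle\psi\theta^a\theta^b,F^e\rangle^2\le\sum_{a,b}\|\psi\theta^a\theta^b\|^2\le1 .$$
So the first $d$ eigenfunctions contribute at least $d-d/20$. Their contribution equals
$$\sum_{u,v}\mu_u\mu_v\,(F(u)\cdot F(v))\,(G(u)\cdot G(v))=\sum_{u,v}\nu_u\nu_vc_{uv}^4.$$
By (2.9), $\sum_v\nu_vc_{uv}^2=1$ for each $u$. Therefore
$$\sum_u\nu_u\sum_v\nu_vc_{uv}^2(1-c_{uv}^2)\le d/20 .$$

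Call $u$ *typical* if the inner sum is at most $1/10$. The typical vertices have $\nu$-mass at least $d/2$. Put $K_u=\{v:c_{uv}^2\ge3/4\}$. For typical $u$, the unit function $\theta_u\cdot F\in E_d$ has squared norm at most $2/5$ outside $K_u$. By Lemma 2.2(b), $K_u$ supports an $8\sqrt\lambda$-seed.

Choose a maximal family of typical vertices $u$ whose sets $K_u$ are disjoint. For every typical $v$, the set $K_v$ meets some chosen $K_u$. The lines through $\theta_u$ and $\theta_v$ then make an angle of at most $\pi/6+\pi/6$, so $c_{uv}^2\ge1/4$. For fixed $u$, the vertices $v$ with $c_{uv}^2\ge1/4$ have $\nu$-mass at most 4. So the family has at least $d/8$ members. Apply (2.5). ∎

For the rest of this section, assume the hypotheses of Proposition 5.1 and put $\phi=1/60$. The constants $C$ do not depend on $\varepsilon_0$, which is taken sufficiently small. In particular $8\sqrt{\varepsilon}\le\phi$.

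**Lemma 5.3.** *Let $E'\subseteq E_k$ have codimension at most $q$ in $E_{l-1}$. In any disjoint family of signed sets with $\beta<1/20$, all but at most $5q$ members $x$ admit a unit vector $f\in E'$ with $\langle f,x\rangle^2\ge\frac35\mu(x)$.*

*Proof.* The component of $x$ orthogonal to $E_{l-1}$ has squared norm at most $2\mathcal E(x)\le\mu(x)/5$. The vectors $x/\|x\|$ are orthonormal. By Bessel's inequality, at most $5q$ of them have a component of squared norm greater than $1/5$ in $E_{l-1}\ominus E'$. For each of the others, let $f$ be its normalized projection onto $E'$. ∎

**Lemma 5.4.** *Let $x_1,\dots,x_m$ be disjoint $\phi$-expanders with $\beta<\phi$, and let $R$ be the complement of their supports. The network on $R$ has fewer than $l-m$ eigenvalues below $1/4$. If $m<k$, it has at least $k-m$ eigenvalues that are at most $C\varepsilon$.*

*Proof.* Let $Z$ be the span of its eigenfunctions with eigenvalues below $1/4$. By (2.1), every nonzero $f\in Z\oplus\operatorname{span}\{x_i\}$ has $\mathcal E(f)<\|f\|^2/2$. So $\dim Z+m<l$.

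Let $U,Q$ be as in Lemma 2.3(b). The space $E_k\cap\ker Q$ has dimension at least $k-m$. Each $g$ in it satisfies $\|g1_U\|^2\le C\varepsilon\|g\|^2\le\|g\|^2/2$. Thus $g\mapsto g1_R$ is injective on this space, and
$$\mathcal E(g1_R)\le2\mathcal E(g)+4\|g1_U\|^2\le C\varepsilon\|g1_R\|^2.$$
The min–max principle completes the proof. ∎

*Proof of Proposition 5.1(a).* Apply Lemma 5.3, with $E'=E_k$ and $q=j-1$, to a family of $N(1/20)$ sets. For each nonexceptional $x$, Cauchy–Schwarz gives $\|f1_{\operatorname{supp}x}\|^2\ge3/5$. By Lemma 2.2(b) and (2.5),
$$N(1/20)\le N(8\sqrt\varepsilon)+5(j-1).$$
Apply Lemma 2.3(a) with $H=8\sqrt\varepsilon$. Since $H+2\phi\le1/20$, we get $m+2s\le N(1/20)\le m+s+5(j-1)$. Hence $s\le5(j-1)$, and
$$N(1/20)\le m+10(j-1).\tag{5.1}$$

Suppose that $d=k-m>80(j-1)$, and let $R$ be the complement of the $m$ expanders. By Lemma 5.4, the network on $R$ has $d$-th eigenvalue at most $C\varepsilon$, and has at most $d+j-1$ eigenvalues below $1/4$. For small $\varepsilon_0$, Lemma 5.2 gives at least $d/8>10(j-1)$ disjoint signed sets in $R$ with $\beta<1/20$. Together with the $m$ expanders, they contradict (5.1). Thus $N(8\sqrt\varepsilon)\ge m\ge k-80(j-1)$. ∎

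Part (b) follows from an estimate that improves itself.

**Lemma 5.5.** *If $\varepsilon\le H\le\phi$ and $N(H)\ge k-80j$, then $h_k\le C(\sqrt{\varepsilon H}+j\varepsilon)$.*

*Proof.* Lemma 2.3(a) gives $\phi$-expanders $x_1,\dots,x_m$ with $\beta<H$, and an integer $s$. Since $h_l\ge\lambda_l/4\ge1/8$, we have $m+2s\le N(1/20)<l$. Therefore
$$m=2N(H)-(m+2s)\ge k-161j.$$

Let $U,Q,R,Z$ be as in Lemma 5.4 and its proof. Then $\dim Z\le162j$, so $E'=E_k\cap Z^\perp$ has codimension at most $163j$ in $E_{l-1}$. By Lemma 5.3, all but at most $815j$ of the $x_i$ admit a unit vector $f\in E'$ with $\langle f,x_i\rangle\ge(\frac35\mu(x_i))^{1/2}$. We claim that each such $x_i$ is a $C\sqrt{\varepsilon H}$-seed.

Put $g=Qf+f1_R$. This is an orthogonal projection of $f$, so $\|g\|\le1$. On $\operatorname{supp}x_i$, the function $g$ is a positive multiple of $x_i$ with squared norm at least $3/5$. Lemma 2.3(b) gives $\|f-g\|^2\le C\varepsilon$, so $\mathcal E(g)\le C\varepsilon$ by (2.1). Also $\mathcal E(Qf)\le4H$ by (2.1). Since $f1_R\perp Z$,
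$$\|f1_R\|^2\le4\mathcal E(f1_R)\le8\mathcal E(g)+8\mathcal E(Qf)\le CH.$$

We have $g(u)=\sigma_{uv}g(v)$ on every satisfied edge of every $x_a$. So the weights $D_v$ in (2.3), formed for $g$, satisfy $\sum_{v\in\operatorname{supp}x_a}D_v\le\mathcal B(x_a)\le H\mu(x_a)$. As $g^2$ is constant on each $\operatorname{supp}x_a$,
$$\sum_vD_vg(v)^2\le H\|Qf\|^2+\|f1_R\|^2\le CH.$$
By (2.3), $\mathcal B(g|g|)\le C\sqrt{\varepsilon H}$. Lemma 2.2(a), with $\Phi=g|g|$ and $K=\operatorname{supp}x_i$, proves the claim.

Keep only these $m'\ge k-976j$ expanders. If $m'\ge k$, we are done by (2.5). Otherwise let $R'$ be the complement of their supports. By Lemma 5.4, the network on $R'$ has fewer than $977j$ eigenvalues below $1/4$, and its $(k-m')$-th eigenvalue is at most $C\varepsilon$. Proposition 4.2 gives $k-m'$ disjoint signed sets in $R'$ with $\beta\le Cj\varepsilon$. We now have $k$ disjoint $C(\sqrt{\varepsilon H}+j\varepsilon)$-seeds, and (2.5) applies. ∎

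*Proof of Proposition 5.1(b).* By (a), Lemma 5.5 applies with $H=8\sqrt\varepsilon$ and gives $h_k\le C(\varepsilon^{3/4}+j\varepsilon)$. If $j\varepsilon\ge\varepsilon^{3/4}$, we are done.

Otherwise $h_k\le C\varepsilon^{3/4}$. Then $H=h_k+\varepsilon$ is at most $\phi$ for small $\varepsilon_0$, and $N(H)\ge k$. A second application of Lemma 5.5 gives
$$h_k\le C\sqrt{\varepsilon(h_k+\varepsilon)}+Cj\varepsilon\le\tfrac12h_k+C'j\varepsilon.\qquad∎$$

## 6. General spectral gaps

**Lemma 6.1.** *For every signed set $x$ and function $f$, there is a signed set $y$ with*
$$\|y-x\|_1\le9\|f-x\|^2,\qquad\mathcal B(y)\le9\Big(\mathcal E(f)+\sqrt{\mathcal E(f)}\,\|f-x\|\Big).$$

*Proof.* Let $y=[f]_t$, with $t$ uniform in $[1/3,2/3]$. For every such $t$ we have $|y-x|\le9|f-x|^2$ pointwise.

Consider an edge $uv$ with $u\in V$, and put $\delta=|f(u)-\sigma_{uv}f(v)|$. The expectation of $|y(u)-\sigma_{uv}y(v)|$ is at most $3\delta$. It vanishes unless the segment from $f(u)$ to $\sigma_{uv}f(v)$ meets $\{a:1/3\le|a|\le2/3\}$. In that case $\delta+|f(u)-x(u)|\ge1/3$. So the expectation is always at most $9\delta(\delta+|f(u)-x(u)|)$. Sum over edges and apply Cauchy–Schwarz. ∎

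**The resolvent network.** Let $\Lambda=\lambda_l\in(0,2]$ and $T=\Lambda(\Lambda+L)^{-1}$. Suppose $f=Tg$, and let $u$ be a vertex where $|f|$ is largest. Then $f(u)Lf(u)\ge0$, so $|f(u)|\le|g(u)|$. Hence the matrix of $T$ satisfies $\sum_v|T_{uv}|\le1$ for all $u$. Since $T$ is self-adjoint and positive definite, we also have $\mu_uT_{uv}=\mu_vT_{vu}$ and $T_{uu}>0$.

It follows that $L'=I-T$ is the Laplacian of a network on $(V,\mu)$, with
$$w'_{uv}=\mu_u|T_{uv}|,\quad\sigma'_{uv}=\operatorname{sgn}T_{uv}\quad(u\ne v),\qquad w'_{uo}=\mu_u\Big(1-\sum_{v\in V}|T_{uv}|\Big).$$
We mark its quantities with a prime. It has the same eigenfunctions as $L$, and $\lambda_i'=\lambda_i/(\Lambda+\lambda_i)$. In particular,
$$\lambda'_k\le\varepsilon:=\lambda_k/\lambda_l,\qquad\lambda_l'=1/2.$$

Let $x$ be a signed set with $\beta'(x)\le b$. Expanding in eigenfunctions gives
$$\Lambda^{-1}\mathcal E(Tx)+\|Tx-x\|^2=\mathcal E'(x)\le2b\,\mu(x).$$
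Lemma 6.1, applied in the original network with $f=Tx$, yields a signed set $y$ with
$$\|y-x\|_1\le18b\,\mu(x),\qquad\mathcal B(y)\le44b\sqrt\Lambda\,\mu(x).\tag{6.1}$$
If $b\le1/36$, then $x$ is an $H$-seed of the original network for every $H>88b\sqrt\Lambda$. By (2.5),
$$h_m\le88\sqrt{\lambda_l}\;h'_m\qquad\text{whenever }h'_m\le1/36.\tag{6.2}$$

*Proof of Theorem 3.* If $\lambda_k=0$, then $h_k=0$ by Theorem 2. Otherwise $0<\varepsilon\le1/C_0$, and for large $C_0$ Proposition 5.1 applies to the resolvent network. Put $j=l-k$ and $r=\min\{k,80j\}$.

Part (a) gives $h'_{k-r}\le8\sqrt\varepsilon\le1/36$, so $h_{k-r}\le C\sqrt{\lambda_k}$ by (6.2). Theorem 2 then gives
$$h_k\le C\sqrt{\lambda_k\log(j+1)}.\tag{6.3}$$

Part (b) gives $h_k'\le C_1j\varepsilon$ for an absolute constant $C_1$. If $C_1j\varepsilon\le1/36$, then (6.2) gives $h_k\le Cj\lambda_k/\sqrt{\lambda_l}$. Otherwise $j\varepsilon\ge c$, and (6.3) gives
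$$h_k\le C\sqrt{j\lambda_k}\le C\sqrt{j\lambda_k}\sqrt{j\varepsilon}=Cj\frac{\lambda_k}{\sqrt{\lambda_l}}.\qquad∎$$

*Proof of the upper bound in Theorem 1.* We may assume $C_0>1$. If $\lambda_l\ge C_0\lambda_k$, then $l>k$ and Theorem 3 applies. Otherwise $\sqrt{\lambda_k}\le\sqrt{C_0}\,\lambda_k/\sqrt{\lambda_l}$, and we use Theorem 2 with $r=k$. ∎

*Proof of Corollary 4.* Take $l=k+1$. By Proposition 5.1(b), or by Theorem 2 if $\varepsilon=0$, there are disjoint nonzero $x_1,\dots,x_k$ with $\beta'(x_i)\le C\varepsilon$. Apply Lemma 2.1 in the original network with $H=\sqrt\Lambda$. Comparison with (6.1) shows that the disjoint minimizers satisfy
$$\mathcal B(y_i)+\sqrt\Lambda\,\|y_i-x_i\|_1\le C\varepsilon\sqrt\Lambda\,\mu(x_i).$$
For large $C_0$ this gives $\mu(y_i)\ge\mu(x_i)/2$ and $\beta(y_i)\le C\varepsilon\sqrt\Lambda$, which is the first assertion.

Moreover, $\mathcal B'(y_i)\le\mathcal B'(x_i)+\|y_i-x_i\|_1\le C\varepsilon\mu(y_i)$. By (2.1), every $y\in\operatorname{span}\{y_i\}$ satisfies
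$$\tfrac12\|(I-P)y\|^2\le\mathcal E'(y)\le C\varepsilon\|y\|^2.$$
Since $P$ and $Q$ have equal rank, $\|P-Q\|_{\rm op}=\|(I-P)Q\|_{\rm op}\le C\sqrt\varepsilon$. ∎

## 7. Optimality

Fix $1\le k\le l$. We adapt the cycle example of [KLLOT] and the noisy hypercube example of [LOT].

**The term $l-k$.** Put $q=3l$. For $k=1$, take an unweighted $q$-cycle with exactly one negative edge. Its eigenvalues are $1-\cos((2i+1)\pi/q)$ for $0\le i<q$. For $k\ge2$, take an unsigned $q$-cycle together with $k-2$ isolated edges. The cycle has eigenvalues $1-\cos(2\pi i/q)$, and each edge has eigenvalues 0 and 2.

In both cases exactly $k-1$ eigenvalues vanish, and
$$0<\lambda_k\le C/q^2,\qquad\lambda_l\ge c(l-k+1)^2/q^2.$$
Since $h_k>0$ and $\mathcal B$ takes integer values on signed sets, $h_k\ge1/\mu(V)\ge1/(3q)$. Therefore
$$h_k\sqrt{\lambda_l}/\lambda_k\ge c(l-k+1).$$

**The logarithmic term.** For $k\le2$ the first example suffices, so let $k\ge3$ and $\alpha=1-1/\log k$. On $\{0,1\}^l$, take as edge weights the transition probabilities of the walk that flips each bit independently with probability $(1-\alpha)/2$. Keep the loops for the moment. The Laplacian eigenvalues are $1-\alpha^i$ with multiplicity $\binom li$, so $\lambda_k=\lambda_l=1/\log k$.

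By the Bonami–Beckner hypercontractive inequality [OD, Ch. 9], one step from a uniform point of a set of density $\delta$ stays in that set with probability at most $\delta^{(1-\alpha)/(1+\alpha)}$. Among any $k$ disjoint sets, one has $\delta\le1/k$, and for it this probability is at most $e^{-1/2}$. Hence $h_k\ge1-e^{-1/2}$, and
$$h_k\sqrt{\lambda_l}/\lambda_k\ge c\sqrt{\log k}.$$
All loops have the same weight. Deleting them multiplies $h_k$ and all eigenvalues by a common factor of at least 1, which does not decrease this ratio.

Taking the better of the two examples completes the proof of Theorem 1. ∎
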